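\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{thm-intro}{Theorem}
\newtheorem{conj-intro}[thm-intro]{Conjecture}
\newtheorem{cor-intro}[thm-intro]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
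\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Disjoint dijoins in infinite digraphs]{Disjoint dijoins for nested classes of dicuts and for all dicuts in infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodall conjectured that a finite digraph whose smallest dicut has size~$k$ contains $k$ disjoint \emph{dijoins}, that is, sets of edges meeting every dicut. Gollin, Heuer and Stavropoulos proved the analogous statement for nested classes of finite dicuts, and conjectured it for nested classes of infinite dicuts.

We prove it for every nested class of dicuts in every digraph. This settles their conjecture, and it includes classes in which finite and infinite dicuts occur together. For the class of all dicuts we show that the statement fails in infinite digraphs: for every integer $k\geq 3$ there is a locally finite planar digraph with smallest dicut of size~$k$ and at most $\lfloor k/2\rfloor+1$ disjoint dijoins.
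\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{dicut} of a digraph is a non-empty cut whose edges all point towards the same side, and a \emph{dijoin} is a set of edges that meets every dicut. By the theorem of Lucchesi and Younger~\cite{LY}, a smallest dijoin of a finite digraph is as large as a largest set of disjoint dicuts. Exchanging the two notions gives the following problem.

\begin{conj-intro}[Woodall \cite{Woodall}]\label{conj:woodall}
A finite digraph whose smallest dicut has size~$k$ contains $k$ disjoint dijoins.
\end{conj-intro}

This is open for every $k\geq3$. Cornu\'ejols, Liu and Ravi~\cite{CLR} found $\lfloor k/6\rfloor$ disjoint dijoins, and Abdi, Cornu\'ejols and Zlatin~\cite{ACZ} found a dijoin that misses at least $k-1$ edges of every dicut. The capacitated version, proposed by Edmonds and Giles~\cite{EG}, was refuted by Schrijver~\cite{Schrijver}. All of these results concern finite digraphs.

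Gollin, Heuer and Stavropoulos~\cite{GHS} studied the problem for a prescribed non-empty class~$\fB$ of dicuts of a possibly infinite digraph~$D$. A \emph{$\fB$-dijoin} is a set of edges meeting every member of~$\fB$. Following them, we call $D$ \emph{$\fB$-woodall} if it has $\kappa$ disjoint $\fB$-dijoins, where $\kappa$ is the least size of a member of~$\fB$. Clearly it cannot have more. They proved the following two results, where a \emph{dibond} is an inclusion-wise minimal dicut.

\begin{thm-intro}[{\cite[Theorems 3 and 5]{GHS}}]\label{thm:GHS}
A digraph $D$ is $\fB$-woodall if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\fB$ is a nested class of finite dicuts of~$D$, or
\item $\fB$ is a class of infinite dibonds of~$D$.
\end{enumerate}
\end{thm-intro}

They also showed that (ii) fails for general classes of infinite dicuts, and they ended their paper with a conjecture.

\begin{conj-intro}[\cite{GHS}]\label{conj:GHS}
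Every digraph is $\fB$-woodall for each of its nested classes~$\fB$ of infinite dicuts.
\end{conj-intro}

Their proof of (i) uses compactness, which, as they point out, does not handle classes containing both finite and infinite dicuts. Our main result removes every restriction on the sizes of the dicuts.

\begin{thm-intro}\label{thm:main}
Let $D$ be a digraph and let $\fB$ be any nested class of dicuts of~$D$. Then $D$ is $\fB$-woodall.
\end{thm-intro}

In particular, Conjecture~\ref{conj:GHS} is true. Theorem~\ref{thm:main} also holds with arbitrary capacities (Corollary~\ref{cor:capacity}). If the in-shores of the dicuts form a chain, it amounts to splitting a $\kappa$-fold cover of a linearly ordered set by intervals into $\kappa$ covers. That problem was treated by Aharoni, Hajnal and Milner~\cite{AHM} and by Elekes, M\'atrai and Soukup~\cite{EMS}. In our setting the linear order is replaced by a tree-like structure, which need not be discrete.

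\medskip

It is natural to ask next whether the class of \emph{all} dicuts behaves as well, that is, whether Conjecture~\ref{conj:woodall} could hold without the word `finite'. If the conjecture is true, then it extends to the finite dicuts of weakly connected infinite digraphs \cite[Corollary~6.5]{GHS}. A structural version in the style of the Erd\H{o}s--Menger conjecture fails \cite[Example~1]{GHS}, but in that example the two cardinalities still agree. We show that they need not.

\begin{thm-intro}\label{thm:counter}
For every integer $k\geq 3$ there is a countable, locally finite, planar digraph whose smallest dicut has size~$k$ and which has at most $\lfloor k/2\rfloor+1$ disjoint dijoins.
\end{thm-intro}

The construction adapts the recursive idea of Aharoni and Thomassen~\cite{AT}, who built highly connected infinite graphs without two edge-disjoint spanning trees. Together with known results it decides the question for every cardinal.

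\begin{cor-intro}\label{cor:cardinals}
Let $\kappa\geq1$ be a cardinal. Every digraph whose smallest dicut has size~$\kappa$ contains $\kappa$ disjoint dijoins if and only if $\kappa\leq2$ or $\kappa$ is infinite.
\end{cor-intro}

Our counterexamples depend on infinite dicuts, and we make no progress on Conjecture~\ref{conj:woodall} itself.

\medskip

Section~\ref{sec:prelims} fixes terminology and collects basic facts about nested cuts. In Section~\ref{sec:countable} we state an orientation theorem and a colouring theorem for nested cuts in undirected graphs, and prove them for countable graphs. Section~\ref{sec:uncountable} extends both to all cardinalities. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:dijoins}, and we prove Theorem~\ref{thm:counter} and Corollary~\ref{cor:cardinals} in Section~\ref{sec:all}.

\section{Preliminaries}\label{sec:prelims}

We work in ZFC. For graph-theoretic notation and the compactness principle see~\cite{Diestel}, and for elementary submodels see~\cite{Soukup}. Graphs and digraphs may have parallel edges, and paths are finite.

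\subsection{Nested bipartitions}

Let $G=(V,E)$ be a graph. A \emph{bipartition} is an unordered pair $s=\{X,V\setminus X\}$ of non-empty sets, its \emph{sides}. An edge \emph{crosses}~$s$ if it has an end in each side. For $F\subseteq E$ let $F(s)$ be the set of edges in $F$ that cross~$s$, so that $E(s)$ is the \emph{cut} of~$s$. If $F$ is oriented, then each edge of $F(s)$ has one of two \emph{directions}, according to the side containing its head. For disjoint $X,Y\subseteq V$ we write $E(X,Y)$ for the set of edges between $X$ and~$Y$.

Two bipartitions are \emph{nested} if a side of one is disjoint from a side of the other. As in \cite[Section~2]{GHS}, a class of dicuts is \emph{nested} if it consists of the cuts of a set of pairwise nested bipartitions.

Until the end of Section~\ref{sec:uncountable}, $G=(V,E)$ is a graph and $\cN$ is a set of pairwise nested bipartitions of~$V$. We make no connectivity assumption. So every result can be applied to any spanning subgraph of~$G$ and any subset of~$\cN$.

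\subsection{Lines}

For distinct $a,b\in V$, the \emph{line} $P(a,b)$ is the set of all $t\in\cN$ that separate $a$ from~$b$. The line of an edge $ab$ is $P(a,b)$. For $t\in P(a,b)$ let $X_t$ be the side containing~$a$, and $Y_t$ the side containing~$b$. By nestedness the sets $X_t$ form a chain, and we write $t\leq t'$ if $X_t\subseteq X_{t'}$. Exchanging $a$ and $b$ reverses this order. The following is immediate.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} An edge crossing both $t$ and $t'\geq t$ has one end in $X_t$ and the other in~$Y_{t'}$. Hence it crosses everything between $t$ and~$t'$. If it is oriented, then it points towards the side of $b$ for both $t$ and $t'$, or for neither.
\item\label{L2} If $s\in\cN\setminus P(a,b)$, then the side of $s$ avoiding $a$ and $b$ is contained in a side of each $t\in P(a,b)$.
\end{enumerate}

\begin{lemma}\label{lem:split}
For every line $P$ and every $s\in\cN$ there is a partition $P=P^-\cup P^+$ with the following property. If an edge of $E(s)$ crosses $t\in P^+$, then it crosses all $t'\in P^+$ with $t'\leq t$. If it crosses $t\in P^-$, then it crosses all $t'\in P^-$ with $t'\geq t$.
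\end{lemma}

\begin{proof}
If $s\in P$, let $P^+=\{t\in P: t\geq s\}$ and use~\ref{L1}. Otherwise let $Z$ be the side of $s$ from~\ref{L2}, and let $P^+=\{t\in P: Z\subseteq X_t\}$. An edge of $E(s)$ has an end in~$Z$. If it crosses $t\in P^+$, then its other end lies in~$Y_t$, and so in $Y_{t'}$ for all $t'\leq t$. The argument for $P^-$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $m$ be a positive integer, and let $\cS$ be a subset of a line such that $E(t)$ is finite for all $t\in\cS$. Then there is a set $F\subseteq E$ with $\abs{F(t)}\geq\min\{m,\abs{E(t)}\}$ for all $t\in\cS$ and $\abs{F(s)}\leq 2m$ for all $s\in\cN$.
\end{lemma}

\begin{proof}
As the cuts of $\cS$ are finite, Zorn's lemma gives a minimal set $F$ with the first property. Each $f\in F$ then crosses some $t_f\in\cS$ with $\abs{F(t_f)}\leq m$. Suppose that $\abs{F(s)}>2m$, and apply Lemma~\ref{lem:split} to~$s$. By symmetry we may assume that $m+1$ edges $f\in F(s)$ have $t_f\in P^+$. All of them cross the least of these~$t_f$, a contradiction.
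\end{proof}

\subsection{Finite cuts}

The facts in this subsection are standard. The \emph{parts} of a finite set $\cR\subseteq\cN$ are the maximal vertex sets not split by any member of~$\cR$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every $s\in\cN$ splits at most one part of~$\cR$.
\item\label{P2} The complement of a part is a disjoint union of sides of members of~$\cR$.
\end{enumerate}
Indeed, if $s$ split two parts, then it would not be nested with a member of $\cR$ separating them. For~\ref{P2}, take the maximal sides avoiding the part.

\begin{lemma}\label{lem:parity}
Let $\cS\subseteq\cN$. For every $t\in\cS$ we can add to $G$ an edge with two new ends, and extend the members of $\cN$ to the new vertices, so that $\cN$ remains nested and the edge added for $t$ crosses $t$ only.
\end{lemma}

\begin{proof}
For each side $A$ of each $t\in\cS$ add a vertex~$v_A$, and join $v_A$ to $v_{V\setminus A}$. Put $v_A$ into a side $X$ of $s\in\cN$ if $A\subseteq X$ or $V\setminus A\subsetneq X$. If $s=t$, then $v_A$ goes into $A$ only. If $s\neq t$, then exactly one side of $s$ contains a side of~$t$, and both ends of the new edge go into that side only. The rule preserves inclusions between sides, and hence nestedness.
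\end{proof}

\begin{lemma}\label{lem:finite}
If $E(s)$ is finite for all $s\in\cN$, then $G$ has an orientation in which, for each $s\in\cN$, the numbers of edges of $E(s)$ in the two directions differ by at most one.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity} we may assume that all the cuts are even. For finite $\cR\subseteq\cN$, identify each part of $\cR$ to a vertex and delete loops. This gives a finite graph, whose degrees are even by~\ref{P2}. An Eulerian orientation of it splits the cut of each member of $\cR$ evenly. Now apply compactness.
\end{proof}

\section{Nested cuts in countable graphs}\label{sec:countable}

Call an orientation of $G$ \emph{good} if, for all $s\in\cN$, the cut $E(s)$ has an edge in each direction whenever $\abs{E(s)}\geq2$, and infinitely many edges in each direction whenever it is infinite. Call a colouring of $E$ by ordinals \emph{rich} if every infinite cut $E(s)$ with $s\in\cN$ contains every colour $\gamma<\abs{E(s)}$. Rich colourings are the $[\omega,\infty)$-good colourings of~\cite{EMS}. Theorem~\ref{thm:main} will follow from the next two results.

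\begin{theorem}\label{thm:good}
For all $G$ and $\cN$ there is a good orientation.
\end{theorem}

\begin{theorem}\label{thm:rich}
For all $G$ and $\cN$ there is a rich colouring.
\end{theorem}

If every component of $G$ is $2$-edge-connected, then an orientation that is good for all cuts at once is given by Thomassen \cite[Theorem~11]{Thomassen}; see also~\cite{AMM}. Such orientations come from cycles of~$G$, whereas in Theorem~\ref{thm:good} the graph may be a matching.

In this section we prove both theorems for countable~$E$.

\subsection{Infinite cuts}

\begin{lemma}\label{lem:countable-infinite}
If $E$ is countable, then $G$ has a rich colouring. It also has an orientation in which every infinite cut $E(s)$ with $s\in\cN$ has infinitely many edges in each direction.
\end{lemma}

\begin{proof}
We may assume that $E(s)$ is infinite for all $s\in\cN$. Call $F\subseteq E$ \emph{thin} if $F(s)$ is finite for all $s\in\cN$. Consider the countably many sets $P(a,b)\cap P(x,y)$, where $ab$ is an edge and $x,y$ are distinct ends of edges. Call such a set \emph{thick} if it is non-empty and infinitely many edges cross all its members. For $e\in E$ let $\cS_e$ consist of those members of the line of $e$ that lie in no thick set. The thick sets and the sets $\cS_e$ form a countable family $\mathfrak S$ of subsets of lines, and its union is~$\cN$.

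\begin{claim}\label{cl:thin}
For every $\cS\in\mathfrak S$ and every thin $U\subseteq E$ there is a thin set $J\subseteq E\setminus U$ with $J(t)\neq\emptyset$ for all $t\in\cS$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:thin}]
If $\cS$ is thick, then a single edge suffices. So let $\cS=\cS_e$ with $e=ab$. Enumerate~$E$, and let $J$ consist of the first edge of $E(t)\setminus U$ for each $t\in\cS$.

Suppose that $J(s)$ is infinite for some $s\in\cN$. Let $f_1,f_2,\dots$ be distinct edges of $J(s)$ in the order of the enumeration, where $f_i$ is the first edge of $E(t_i)\setminus U$ and $t_i\in\cS$. Apply Lemma~\ref{lem:split} to $P(a,b)$ and~$s$. Passing to a subsequence and using symmetry, we may assume that all $t_i$ lie in~$P^+$. For $i<j$ the edge $f_i$ does not cross~$t_j$. Hence $t_i<t_j$, and $f_j$ crosses~$t_i$.

Let $y_i$ be the end of $f_i$ in~$Y_{t_i}$. As $f_i$ does not cross $t_{i+1}$, we have $y_i\in X_{t_{i+1}}$. So $t_2$ belongs to $P(a,b)\cap P(y_1,y_2)$. Since $y_1,y_2\in Y_{t_1}\cap X_{t_3}$, every member of this set lies between $t_1$ and~$t_3$, and is therefore crossed by all $f_j$ with $j\geq3$. The set is thus thick, contradicting $t_2\in\cS_e$.
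\end{proof}

List $\mathfrak S\times\mathbb N$ as $(\cS_n,\gamma_n)_{n\in\mathbb N}$. A finite union of thin sets is thin. So Claim~\ref{cl:thin} yields, recursively, disjoint thin sets $J_n$ such that $J_n$ meets the cut of every member of~$\cS_n$. Giving the edges of $J_n$ colour $\gamma_n$, and all other edges colour~$0$, we obtain a rich colouring.

For the orientation, fix for each $\cS\in\mathfrak S$ a line $P(a,b)$ containing it. Orient the edges of $J_n$ that cross a member of $\cS_n$ towards the side of $b$ if $\gamma_n$ is even, and towards the side of $a$ if $\gamma_n$ is odd. This is consistent by~\ref{L1}. Orient all other edges arbitrarily.
\end{proof}

\begin{corollary}\label{cor:one-line}
Let $E$ be countable, and let $\cS$ be a subset of a line such that $E(t)$ is finite and even for all $t\in\cS$. Then $G$ has an orientation in which every $E(t)$ with $t\in\cS$ has at least $\min\{2,\abs{E(t)}/2\}$ edges in each direction, and every infinite $E(s)$ with $s\in\cN$ has infinitely many.
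\end{corollary}

\begin{proof}
Take $F$ from Lemma~\ref{lem:sparse} with $m=4$. Orient $F$ by Lemma~\ref{lem:finite}, and $E\setminus F$ by Lemma~\ref{lem:countable-infinite}.
\end{proof}

\subsection{Finite and infinite cuts together}

The next lemma deals with all the cuts on one line without spoiling any other cut. To protect the finite cuts off the line, we bundle the edges into sets that are oriented as a whole. These sets play the part of the topological circles of a locally finite graph \cite[Chapter~8]{Diestel}.

\begin{lemma}\label{lem:step}
Let $E$ be countable, suppose that every finite cut $E(s)$ with $s\in\cN$ is even, and let $P=P(a,b)$ be a line. Then there is an oriented set $F\subseteq E$ such that each $s\in\cN$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{s1} $F(s)$ has infinitely many edges in each direction.
\item\label{s2} $E(s)$ is finite, and $F(s)$ has at least $\min\{2,\abs{E(s)}/2\}$ edges in each direction.
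\item\label{s3} $s\notin P$ and $F(s)$ is finite. If $E(s)$ is finite, then $F(s)$ has equally many edges in the two directions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF$ be the set of all $t\in\cN\setminus P$ with $E(t)$ finite, and let $A_t$ be the side of $t\in\cF$ avoiding $a$ and~$b$. Let $\cN'$ be the set of all $s\in\cN\setminus\cF$ no side of which is contained in any~$A_t$. Then $P\subseteq\cN'$. By nestedness, no member of $\cN'$ splits any~$A_t$.

By Lemma~\ref{lem:finite} we may orient $G$, provisionally, so that every cut of $\cF$ is split evenly. For $C\subseteq E$ and a side $X$ of some $s$ with $C(s)$ finite, let $\partial C(X)$ be the number of edges of $C$ leaving $X$ minus the number entering~$X$. Call $C$ \emph{balanced} if $\partial C(A_t)=0$ for all $t\in\cF$. A \emph{circle} is a minimal non-empty balanced set.

By Zorn's lemma, each edge of a balanced set lies in a minimal balanced subset containing that edge. This subset is a circle, because removing a balanced subset from a balanced set leaves a balanced set. As $E$ is countable and balanced, we can therefore partition it into circles. From now on we consider only the circles of this partition.

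\begin{claim}\label{cl:circle}
Let $C$ be a circle and $s\in\cN$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C(s)$ is finite, then $\abs{\partial C(X)}\leq1$ for the sides $X$ of~$s$. Otherwise $C(s)$ has infinitely many edges in each direction.
\item If $s\in\cN'$, $C(s)\neq\emptyset$, and $C$ has an edge with an end in $A_t$ for some $t\in\cF$, then $C(t)\neq\emptyset$.
\end{enumerate}
Moreover, we can add two new vertices $x_C,y_C$ for every circle~$C$, and extend the members of $\cN'$ to them, so that $\cN'$ remains nested and
\begin{equation}\label{eq:ends}
\partial C(X)=\one_X(x_C)-\one_X(y_C)
\end{equation}
whenever $X$ is a side of some $s\in\cN'$ with $C(s)$ finite.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:circle}]
Fix an ultrafilter on the set of finite subsets $\cR$ of $\cF$ that contains $\{\cR: t\in\cR\}$ for each $t\in\cF$. The words `almost all' refer to this ultrafilter.

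Fix $e\in C$. Identifying each part of $\cR$ to a vertex turns $C$ into a digraph with finitely many edges apart from loops. By~\ref{P2} its in-degrees equal its out-degrees. Hence $e$ lies on a directed cycle $C_\cR\subseteq C$ of this digraph, possibly a loop. The set of edges that lie in $C_\cR$ for almost all $\cR$ contains~$e$. It is balanced, since the cuts of $\cF$ are finite, and so it equals~$C$. Thus every finite subset of $C$ lies in $C_\cR$ for almost all~$\cR$. In particular, if $C(s)$ is finite, then $C_\cR(s)=C(s)$ for almost all~$\cR$. This also gives~(ii): for almost all~$\cR$ we have $t\in\cR$ and the cycle $C_\cR$ visits both sides of~$t$, because an edge crossing $s$ has an end outside~$A_t$.

For a part $A$ visited by~$C_\cR$, let $x(A)$ be the tail of the edge by which $C_\cR$ leaves~$A$, and $y(A)$ the head of the edge by which it enters~$A$. For a side $X$ of $s$ we have
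\[
\partial C_\cR(X)=\sum_{A}\bigl(\one_X(x(A))-\one_X(y(A))\bigr).
\]
Only a part split by $s$ can contribute, so $\abs{\partial C_\cR(X)}\leq1$ by~\ref{P1}. Consequently, if $C(s)$ has only $r<\infty$ edges in one direction, then every $C_\cR(s)$ has at most $r+1$ in the other direction, and hence so has~$C(s)$. This proves~(i).

Finally, let $A$ be the part of $\cR$ containing $a$ and~$b$. Every other part lies in some~$A_t$, so no member of $\cN'$ splits it. Put $x_\cR=x(A)$ and $y_\cR=y(A)$ if $C_\cR$ visits~$A$, and $x_\cR=y_\cR=a$ otherwise. Then $\partial C_\cR(X)=\one_X(x_\cR)-\one_X(y_\cR)$ for all sides $X$ of members of~$\cN'$. Put $x_C$ into $X$ if $x_\cR\in X$ for almost all~$\cR$, and treat $y_C$ likewise. Disjoint sides remain disjoint, and \eqref{eq:ends} holds.
\end{proof}

Let $H$ be the graph on the extended vertex set with one edge $x_Cy_C$ for each circle~$C$. If $s\in\cN'$ and $C(s)$ is finite, then by~\eqref{eq:ends} this edge crosses $s$ if and only if $\abs{C(s)}$ is odd. Let $\cS$ be the set of all $s\in\cN'$ with $E(s)$ finite. Then $\cS\subseteq P$, and the cuts of $\cS$ in $H$ are finite and even. Orient $H$ by Corollary~\ref{cor:one-line}, applied to $\cN'$ and~$\cS$. Reverse every circle $C$ whose edge in $H$ points from $y_C$ to~$x_C$. Now, whenever $s\in\cN'$ and $\abs{C(s)}$ is odd, the surplus edge of $C(s)$ has the direction of the edge of $H$ belonging to~$C$.

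Let $F$ be the union of all circles that meet the cut of some member of~$\cN'$, with their new orientation. We check the conclusion for each $s\in\cN$.

If $s\in\cF$, then \ref{s3} holds, since circles are balanced.

Suppose that $s\in\cS$, and let $2q$ be the number of circles with $\abs{C(s)}$ odd. By Claim~\ref{cl:circle}(i), the number of edges of $F(s)=E(s)$ in each direction is at least $\abs{E(s)}/2-q+\min\{2,q\}$. This gives~\ref{s2}.

Suppose that $s\in\cN'\setminus\cS$, so that $F(s)=E(s)$ is infinite. If some $C(s)$ is infinite, or if $\abs{C(s)}\geq2$ for infinitely many circles, then \ref{s1} holds by Claim~\ref{cl:circle}(i). Otherwise $\abs{C(s)}=1$ for infinitely many circles, and \ref{s1} holds by the choice of the orientation of~$H$.

In the remaining case $s\notin P$, the cut $E(s)$ is infinite, and a side of $s$ lies in some~$A_t$. By Claim~\ref{cl:circle}(ii), every circle in $F$ that meets $E(s)$ also meets the finite set~$E(t)$. So there are only finitely many such circles. If $F(s)$ is infinite, then one of them gives~\ref{s1}. Otherwise \ref{s3} holds.
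\end{proof}

\begin{proposition}\label{prop:countable}
If $E$ is countable, then $G$ has a good orientation.
\end{proposition}

\begin{proof}
We may assume that the cuts of $\cN$ are non-empty. By~\ref{L1}, two members of $\cN$ with the same cut impose the same condition, so we may assume that the cuts are distinct. Then only countably many are finite. By Lemma~\ref{lem:parity}, add one edge to each odd finite cut. It suffices to orient the resulting countable graph, which we again call~$G$, so that each finite cut $E(s)$ has at least $\min\{2,\abs{E(s)}/2\}$ edges in each direction and each infinite cut has infinitely many.

Enumerate the edges as $e_0,e_1,\dots$, with repetitions if necessary, and put $U_0=E$ and $\cN_0=\cN$. In step~$n$ apply Lemma~\ref{lem:step} to the graph $(V,U_n)$, the set $\cN_n$ and the line of~$e_n$. Fix the resulting orientation of~$F$, put $U_{n+1}=U_n\setminus F$, and let $\cN_{n+1}$ consist of those members of $\cN_n$ that satisfy neither \ref{s1} nor~\ref{s2}. By~\ref{s3} and induction, for $s\in\cN_n$ the set $E(s)\setminus U_n$ is finite, and it is split evenly if $E(s)$ is finite. So $U_n(s)$ is infinite if $E(s)$ is, and even otherwise. In particular the lemma applies in every step.

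Each $s\in\cN$ is crossed by some~$e_n$, and then $s\notin\cN_{n+1}$. In the step in which $s$ is discarded, \ref{s1} or~\ref{s2}, together with the edges oriented earlier, gives the required property. Any remaining edges are oriented arbitrarily.
\end{proof}

\section{Nested cuts in uncountable graphs}\label{sec:uncountable}

We now prove Theorems~\ref{thm:good} and~\ref{thm:rich} by induction on~$\abs{E}$. We split $E$ into smaller layers. The difficulty is that a large cut may meet every layer in only a few edges. We shall see that the earlier edges of such a cut are then determined by its position in the current layer.

\subsection{A decomposition of the edge set}

Let $\lambda=\abs{E}$ be uncountable, and put $\mu_\alpha=\abs{\alpha}+\aleph_0$ for $\alpha<\lambda$. Given a partition $(F_\alpha)_{\alpha<\lambda}$ of $E$ with $\abs{F_\alpha}\leq\mu_\alpha$, write $E_\alpha=\bigcup_{\beta<\alpha}F_\beta$. We say that $s\in\cN$
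\begin{itemize}
\item \emph{recurs at $\alpha$} if both $E_\alpha(s)$ and $F_\alpha(s)$ are non-empty;
\item is \emph{full at $\beta$} if $\abs{F_\beta(s)}=\mu_\beta$;
\item is \emph{heavy at $\alpha$} if for every $\gamma<\alpha$ it is full at some $\beta$ with $\gamma\leq\beta\leq\alpha$.
\end{itemize}
The \emph{clusters} of $F_\alpha$ are the classes of the finest partition of $F_\alpha$ in which each non-empty set $F_\alpha(s)$, $s\in\cN$, lies within one class.

\begin{lemma}\label{lem:decomposition}
The partition $(F_\alpha)_{\alpha<\lambda}$ can be chosen so that the following holds. Suppose that $t\in\cN$ recurs at $\alpha$ and is not heavy at~$\alpha$, and let $K$ be the cluster containing $F_\alpha(t)$. Then $E_\alpha(s)=E_\alpha(t)$ for every $s\in\cN$ that recurs at $\alpha$ and satisfies $K(s)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\theta$ be a sufficiently large regular cardinal, and put $M_0=\emptyset$. Choose a continuous increasing chain $(M_\alpha)_{1\leq\alpha<\lambda}$ of elementary submodels of $H(\theta)$ whose union contains~$E$, with $G,\cN\in M_1$, $\abs{M_\alpha}=\mu_\alpha$, $\alpha\subseteq M_\alpha$ and $M_\alpha\in M_{\alpha+1}$. Put $F_\alpha=E\cap(M_{\alpha+1}\setminus M_\alpha)$, so that $E_\alpha=E\cap M_\alpha$. Note that
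\begin{equation}\label{eq:new}
\text{if $Z\subseteq E$, $Z\in M_{\beta+1}$ and $\abs{Z}>\mu_\beta$, then $\abs{Z\cap F_\beta}=\mu_\beta$.}
\end{equation}
Indeed, $M_{\beta+1}$ contains a bijection from the cardinal $\abs{Z\setminus M_\beta}$ to $Z\setminus M_\beta$, and $\mu_\beta\subseteq M_{\beta+1}$.

Let $t$ and $\alpha$ be as in the statement. Then $\alpha\geq1$. Write $M=M_\alpha$, and let $\rho$ be the least cardinal in $M$ greater than~$\mu_\alpha$; it exists as $\lambda\in M$. A set $Z\in M$ with $Z\not\subseteq M$ has size greater than~$\mu_\alpha$, and hence at least~$\rho$. Since $t$ is not heavy at~$\alpha$, the following hold for all $Z\subseteq E$.
\begin{enumerate}[label=(\alph*)]
\item\label{ha} If $Z\in M$ and $\abs{Z}\geq\rho$, then $Z\cap M\not\subseteq E(t)$.
\item\label{hb} If $Z\in M_{\alpha+1}$ and $\abs{Z}\geq\rho$, then $Z\not\subseteq E(t)$.
\end{enumerate}
If \ref{hb} failed, then $t$ would be full at $\alpha$ by~\eqref{eq:new}. If \ref{ha} failed, then $t$ would be full at every $\beta<\alpha$ with $Z\in M_{\beta+1}$, and for each $\gamma<\alpha$ there is such a $\beta\geq\gamma$.

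Pick an edge $ab\in E_\alpha(t)$ and let $P=P(a,b)$. For vertices $v,w$ write $v\preceq w$ if every $X_s$ with $s\in P$ that contains $w$ also contains~$v$. This is a total preorder. Let $\cX$ be the chain of all its down-closed sets, and put $I_w=\{v: v\preceq w\}$. The chain $\cX$ is closed under unions and intersections, it contains each $X_s$ with $s\in P$, and it is an element of~$M$. Define
\[
L=\bigcup\{X\in\cX\cap M: X\subseteq X_t\},\quad
U=\bigcap\{X\in\cX\cap M: X_t\subseteq X\},\quad W=U\setminus L.
\]
Exchanging $a$ and $b$ exchanges $L$ and $V\setminus U$. If $w\in X_t\cap M$, then $w\in I_w\subseteq L$. By symmetry $Y_t\cap M\subseteq V\setminus U$, and so $W\cap M=\emptyset$. In particular, no edge of $E_\alpha$ has an end in~$W$.

\begin{claim}\label{cl:over}
$E(L,V\setminus U)=E_\alpha(t)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:over}]
The inclusion $\supseteq$ holds as $W\cap M=\emptyset$. Conversely, an edge between $L$ and $V\setminus U$ lies in a set $Z=E(X,V\setminus X')$ with $X,X'\in\cX\cap M$ and $X\subseteq X_t\subseteq X'$. Since $Z\in M$ and $Z\subseteq E(t)$, we get $Z\subseteq M$ from~\ref{ha}.
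\end{proof}

\begin{claim}\label{cl:leave}
If some edge joins $L$ to~$W$, then no edge of $F_\alpha(t)$ has an end in $W\cap Y_t$. If some edge joins $W$ to $V\setminus U$, then no edge of $F_\alpha(t)$ has an end in $W\cap X_t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:leave}]
By symmetry it suffices to prove the first assertion. Let $f$ be an edge between $W$ and some $X\in\cX\cap M$ with $X\subseteq X_t$. Then $f\notin M$. For $X'\in\cX$ with $X\subseteq X'$ put $Z(X')=E(X,V\setminus X')$, and call $X'$ \emph{wide} if $\abs{Z(X')}\geq\rho$. Every $X'\in\cX\cap M$ with $X\subseteq X'\subseteq X_t$ is wide, because $f\in Z(X')$. Let $X^*$ be the union of all wide sets. Then $X^*\in\cX\cap M$ and $X\subseteq X^*$.

Suppose that $X^*\subseteq X_t$. Then $X^*$ is wide, and by~\ref{ha} some edge of $Z(X^*)\cap M$ does not cross~$t$. Its end $w$ outside $X^*$ lies in $X_t\cap M$. So $I_w\in M$ and $X^*\subsetneq I_w\subseteq X_t$. Hence $I_w$ is wide, contradicting the definition of~$X^*$.

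Thus $X_t\subseteq X^*$, and so $U\subseteq X^*$. Suppose that an edge of $F_\alpha(t)$ has an end $w\in W\cap Y_t$. Then $w$ lies in a wide set~$X'$, and $X_t\subseteq I_w\subseteq X'$. Therefore $Z(I_w)$ has size at least $\rho$ and is contained in~$E(t)$. As $w\in M_{\alpha+1}$, we have $Z(I_w)\in M_{\alpha+1}$, contradicting~\ref{hb}.
\end{proof}

Let $g\in F_\alpha(t)$. By Claim~\ref{cl:over} it has an end in~$W$, say in $W\cap Y_t$. By Claim~\ref{cl:leave} no edge joins $L$ to~$W$, so the other end of $g$ lies in $W\cap X_t$. By Claim~\ref{cl:leave} again, no edge joins $W$ to $V\setminus U$. Writing $E[W]$ for the set of edges with both ends in~$W$, we have shown that $F_\alpha(t)\subseteq E[W]$ and that no edge has exactly one end in~$W$.

Now let $s\in\cN$ be crossed by an edge of~$E[W]$. Suppose first that $s\notin P$. By~\ref{L2}, one side of $s$ lies in a single equivalence class of~$\preceq$. This side meets~$W$, which is a union of such classes, and so it is contained in~$W$. Hence $E(s)\subseteq E[W]$, and $s$ does not recur at~$\alpha$. Suppose next that $s\in P$. As $s$ splits~$W$, we have $L\subseteq X_s\subseteq U$. By Claim~\ref{cl:over}, the edges of $E(s)$ outside $E[W]$ are exactly those of $E_\alpha(t)$, and so $E_\alpha(s)=E_\alpha(t)$. In both cases $F_\alpha(s)\subseteq E[W]$. It follows that $K\subseteq E[W]$, and that $K$ has the asserted property.
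\end{proof}

\subsection{Orientations and colourings}

We call a cluster $K$ as in Lemma~\ref{lem:decomposition} \emph{anchored}, and the set $E_\alpha(t)$ its \emph{anchor}. By the lemma, the anchor does not depend on~$t$.

\begin{proof}[Proof of Theorem~\ref{thm:good}]
By Proposition~\ref{prop:countable} we may assume that $\lambda=\abs{E}$ is uncountable and that the theorem holds for graphs with fewer edges. Take the partition from Lemma~\ref{lem:decomposition}. We orient the sets $F_\alpha$ recursively, cluster by cluster.

A cluster that is not anchored receives any good orientation. Let $K$ be a cluster with anchor~$B$, and pick $e\in B$. All $s$ with $E_\alpha(s)=B$ lie on the line of~$e$. By~\ref{L1} they all divide the oriented set $B$ into the same two directions. Take a good orientation of $(V,K\cup\{e\})$. Reversing it if necessary, we may assume that it gives $e$ a direction in which $B$ has at least as many edges as in the other. We use this orientation on $K$ and leave $B$ as it was. Since it is good, we obtain:
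\begin{enumerate}[label=($*$)]
\item\label{gain} If $s$ recurs at $\alpha$ and is not heavy at~$\alpha$, then $F_\alpha(s)$ has an edge in a direction in which $E_\alpha(s)$ has at most as many edges as in the other.
\end{enumerate}

Let $s\in\cN$ with $\abs{E(s)}\geq2$. If some $F_\alpha(s)$ is infinite, then it has infinitely many edges in each direction, as it lies in one cluster. So assume that all $F_\alpha(s)$ are finite. Then $s$ is never full, and \ref{gain} applies whenever $s$ recurs.

Let $\alpha$ be least with $F_\alpha(s)\neq\emptyset$. No edge of an anchor used in step $\alpha$ crosses~$s$. So if $\abs{F_\alpha(s)}\geq2$, then $F_\alpha(s)$ contains both directions. If $\abs{F_\alpha(s)}=1$, then \ref{gain} supplies the other direction at the first recurrence of~$s$. Finally, if $E(s)$ is infinite, consider the first $\omega$ recurrences of~$s$. If one direction occurred only finitely often in these, it would eventually be in a strict minority. By~\ref{gain} it would then occur in each further one of them, a contradiction.
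\end{proof}

In the next proof we relabel colours in the manner of \cite[Section~2]{EMS}.

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
By Lemma~\ref{lem:countable-infinite} we may assume that $\lambda=\abs{E}$ is uncountable and that the theorem holds for graphs with fewer edges. Again we take the partition from Lemma~\ref{lem:decomposition} and treat the sets $F_\alpha$ recursively.

Let $K$ be a cluster of~$F_\alpha$. If it is not anchored, put $J=\emptyset$ and $\gamma_K=0$. If it has anchor~$B$, let $\gamma_K$ be the least colour missing from~$B$. In this case apply Lemma~\ref{lem:sparse}, with $m=1$, to $(V,K)$ and the set of all $s$ with $E_\alpha(s)=B$ and $K(s)$ finite. This gives $J\subseteq K$ that meets each of these sets $K(s)$ that is non-empty, and that has at most two edges in any cut of~$\cN$.

Give the edges of $J$ colour~$\gamma_K$, and take a rich colouring of $(V,K\setminus J)$ with colours less than~$\mu_\alpha$. Choose a surjection $\pi\colon\mu_\alpha\to(\alpha+1)\cup\{\gamma_K\}$ with $\pi(0)=\gamma_K$. On $K\setminus J$ replace each colour $2\xi$ by~$\xi$, and each colour $2\xi+1$ by~$\pi(\xi)$. Removing $J$ does not change the size of an infinite set~$K(s)$. Hence the following hold for all $s\in\cN$.
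\begin{enumerate}[label=(\roman*)]
\item If $F_\alpha(s)$ is infinite, then it contains every colour less than its size.
\item If $s$ is full at~$\alpha$, then $F_\alpha(s)$ contains every colour $\gamma\leq\alpha$.
\item If $s$ recurs at $\alpha$ and is not heavy at~$\alpha$, then $F_\alpha(s)$ contains the least colour missing from~$E_\alpha(s)$.
\end{enumerate}

Suppose that some colour $\gamma$ is missing from~$E(s)$. By~(ii), $s$ is not full at any $\beta\geq\gamma$, and so it is not heavy at any $\alpha>\gamma$. By~(iii), each recurrence of $s$ at some $\alpha>\gamma$ adds a new colour less than $\gamma$ to its cut. So there are at most $\abs{\gamma}$ such recurrences, and $F_\alpha(s)\neq\emptyset$ for at most $2\abs{\gamma}+2$ ordinals~$\alpha$. By~(i), each $F_\alpha(s)$ is finite or has size at most~$\abs{\gamma}$. Therefore $E(s)$ is finite if $\gamma$ is finite, and $\abs{E(s)}\leq\abs{\gamma}$ otherwise. Thus the colouring is rich.
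\end{proof}

\section{Disjoint dijoins for nested classes}\label{sec:dijoins}

For a finite number of dijoins we recolour two colour classes at a time. This device is familiar from equitable edge-colourings~\cite{deWerra} and from Berge's work on balanced hypergraphs, cf.~\cite[Section~4]{GHS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cN$ be a nested set of bipartitions whose cuts form~$\fB$, and let $\kappa$ be the least size of a member of~$\fB$. If $\kappa$ is infinite, then the first $\kappa$ colour classes of a rich colouring are disjoint $\fB$-dijoins.

Let $\kappa$ be finite. By Theorem~\ref{thm:GHS}(i) we can colour $E(D)$ with $1,\dots,\kappa$ so that every finite member of $\fB$ contains all colours. For $j\in\{2,\dots,\kappa\}$ define \emph{operation~$j$} as follows. By Theorem~\ref{thm:good}, take a good orientation of the undirected spanning subgraph formed by the edges of colours $1$ and~$j$. Give such an edge colour $1$ if this orientation agrees with its orientation in~$D$, and colour $j$ otherwise.

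On a dicut, the two directions correspond to the two colours. So a member of $\fB$ containing all colours still does so after the operation. A member with infinitely many edges of colour $1$ or $j$ has infinitely many of both afterwards.

Perform the operations $2,\dots,\kappa$ in turn, and then once more. An infinite member of $\fB$ starts with infinitely many edges of some colour. After the first round it has infinitely many of colour~$1$, and after the second round it has infinitely many of every colour. The colour classes are now $\kappa$ disjoint $\fB$-dijoins.
\end{proof}

A \emph{capacity} $c$ assigns a cardinal to each edge, and the capacity of a dicut is the sum over its edges. The reduction of \cite[Section~3]{GHS} gives the following.

\begin{corollary}\label{cor:capacity}
Let $D$ be a digraph with capacity~$c$, let $\fB$ be a nested class of dicuts of~$D$, and let $\kappa$ be the least capacity of a member of~$\fB$. Then there is a family of $\kappa$ many $\fB$-dijoins that uses each edge $e$ at most $c(e)$ times.
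\end{corollary}

\begin{proof}
We may assume that $\kappa>0$. Replace each edge $e$ by $c(e)$ parallel copies, keep the bipartitions, and apply Theorem~\ref{thm:main}.
\end{proof}

\section{The class of all dicuts}\label{sec:all}

We first treat odd~$k$. Fix $m\geq1$, and put $k=2m+1$ and $n=km$.

\begin{construction}\label{con:gadget}
We define a finite digraph $\Gamma$ with \emph{terminals} $u$ and~$v$. Its \emph{spine} is the path
\[
u\to y_1\leftarrow x_1\to y_2\leftarrow x_2\to\dots\to y_n\leftarrow x_n\to v.
\]
Add a vertex~$\sigma$. For each $j\in\{0,\dots,k-1\}$ add an edge from $\sigma$ to $y_{jm+1}$, and vertices $z_{j,1},\dots,z_{j,m-1}$. From $z_{j,i}$ add $2m-2i$ parallel edges to $y_{jm+i}$ and $2i+1$ parallel edges to $y_{jm+i+1}$. Then add a second copy of this structure, with new vertices $\sigma'$ and $z'_{j,i}$, attached to the $x_i$ in place of the $y_i$, and with all its edges reversed. See Figure~\ref{fig:gadget}.
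\end{construction}

The vertex $y_{jm+i}$, where $1\leq i\leq m$, has in-degree $2+(2i-1)+(2m-2i)=k$. So every non-terminal of $\Gamma$ is a source or a sink of degree~$k$. Drawing the two added structures above and below the spine shows that $\Gamma$ is planar with $u$ and $v$ on the outer face.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,scale=1.35,
vx/.style={circle,draw,inner sep=1pt,minimum size=17pt,font=\footnotesize}]
\node[vx] (u) at (0,0) {$u$};
\node[vx] (y1) at (1,0) {$y_1$};
\node[vx] (x1) at (2,0) {$x_1$};
\node[vx] (y2) at (3,0) {$y_2$};
\node[vx] (x2) at (4,0) {$x_2$};
\node[vx] (y3) at (5,0) {$y_3$};
\node[vx] (x3) at (6,0) {$x_3$};
\node[vx] (v) at (7,0) {$v$};
\node[vx] (s) at (3,1.2) {$\sigma$};
\node[vx] (t) at (4,-1.2) {$\sigma'$};
\foreach \p/\q in {u/y1,x1/y1,x1/y2,x2/y2,x2/y3,x3/y3,x3/v}{\draw[->,thick] (\p)--(\q);}
\foreach \p/\q in {s/y1,s/y2,s/y3,x1/t,x2/t,x3/t}{\draw[->,dashed] (\p)--(\q);}
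\end{tikzpicture}
\caption{The digraph $\Gamma$ for $k=3$. The spine is solid. Each dashed edge is replaced by a new copy of $\Gamma$ in the next step.}
\label{fig:gadget}
\end{figure}

\begin{construction}\label{con:limit}
Let $D_0$ consist of two vertices $p,q$ and $k$ parallel edges from $p$ to~$q$, all called \emph{open}. To obtain $D_{r+1}$ from~$D_r$, replace each open edge by a new copy of~$\Gamma$, identifying $u$ with its tail and $v$ with its head. These copies have \emph{level}~$r+1$. Their spine edges are \emph{permanent}, and their other edges are open. Let $D$ be the digraph formed by all vertices and all permanent edges of the digraphs~$D_r$.
\end{construction}

In $D$ and in each $D_r$, every vertex is a source or a sink of degree~$k$. All these digraphs are weakly connected, and each $D_r$ is finite and planar. Every finite subgraph of $D$ lies in some~$D_r$. A countable graph all of whose finite subgraphs are planar is planar~\cite{DS}, so $D$ is planar.

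\begin{lemma}\label{lem:min-dicut}
The smallest dicut of $D$ has size~$k$, and there are $k$ disjoint sets of edges each of which meets every finite dicut of~$D$.
\end{lemma}

\begin{proof}
The edges at $p$ form a dicut of size~$k$. Let $B$ be a finite dicut of~$D$, let $Y$ be the side containing its heads, and let $r$ be so large that $B\subseteq E(D_r)$. The ends of an open edge of $D_r$ are joined in $D$ by a spine avoiding~$B$, so they lie on the same side. Hence $B$ is the dicut of $D_r$ entering $Y\cap V(D_r)$. Let $d$ be the number of sinks minus the number of sources in this set. Counting degrees gives $\abs{B}=kd$, so $d\geq1$ and $\abs{B}\geq k$. In the same way, every perfect matching of $D_r$ has exactly $d$ edges in~$B$. By K\H{o}nig's theorem $D_r$ has $k$ disjoint perfect matchings, and the second assertion follows by compactness.
\end{proof}

\begin{lemma}\label{lem:half}
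Every dijoin of $D$ contains at least $m+1$ edges of some dicut of size~$k$.
\end{lemma}

\begin{proof}
Let $J$ be a dijoin. Consider the vertices that can be reached from $q$ by traversing arbitrary edges forwards and edges of $J$ backwards. If this were not all of~$V(D)$, then the edges entering this set would form a dicut missed by~$J$. So there is a $q$--$p$ path $Q$ all of whose backward edges lie in~$J$.

As $Q$ is finite, there is a copy of $\Gamma$ of maximum level whose spine has an edge on~$Q$. We use the notation of Construction~\ref{con:gadget} for this copy. Apart from its two edges on the spine, an inner vertex of the spine is incident in $D$ only with edges of the next level. It is also different from $p$ and~$q$. Hence $Q$ contains the entire spine. At each $y_i$ it traverses one of the two spine edges backwards, and that edge lies in~$J$.

For an open edge $f$ of this copy, let $V_f$ be the set of non-terminal vertices of the copy of $\Gamma$ replacing $f$ and of all copies descending from it. Exactly two edges of $D$ have precisely one end in~$V_f$. One goes from the tail of $f$ into~$V_f$, and the other from $V_f$ to the head of~$f$. Let $f_j$ be the open edge from $\sigma$ to $y_{jm+1}$, and let $g_j$ be the edge of $D$ from $\sigma$ into~$V_{f_j}$. The edges $g_0,\dots,g_{k-1}$ form the dicut at~$\sigma$, so $g_j\in J$ for some~$j$.

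Let $Y$ consist of $y_{jm+1},\dots,y_{jm+m}$, of $z_{j,1},\dots,z_{j,m-1}$, and of the sets $V_f$ for all open edges $f$ of our copy with head among $y_{jm+1},\dots,y_{jm+m}$. The edges of $D$ with precisely one end in $Y$ are $g_j$ and the $2m$ spine edges at these $m$ vertices. All of them enter~$Y$. So they form a dicut of size~$k$, and at least $m+1$ of them lie in~$J$.
\end{proof}

In particular, the theorem of Abdi, Cornu\'ejols and Zlatin quoted in Section~\ref{sec:intro} does not extend to infinite digraphs either.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $k=2m+1$. By Lemma~\ref{lem:min-dicut}, the smallest dicut of $D$ has size~$k$. Given a set of disjoint dijoins, apply Lemma~\ref{lem:half} to one of them. The resulting dicut has at most $m$ edges left for the others. So $D$ has at most $m+1=\lfloor k/2\rfloor+1$ disjoint dijoins.

For $k=2m\geq4$, take the digraph $D$ constructed for $2m+1$, and add a new vertex with $2m$ parallel edges from $p$ to it. The smallest dicut now has size~$2m$. Every dicut of $D$ remains a dicut, so there are still at most $m+1$ disjoint dijoins.
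\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cardinals}]
For finite $\kappa\geq3$ the statement fails by Theorem~\ref{thm:counter}, since $\lfloor\kappa/2\rfloor+1<\kappa$. The case $\kappa=1$ is trivial. For infinite~$\kappa$, apply Theorem~\ref{thm:GHS}(ii) to the class of all dibonds, noting that every dicut contains a dibond.

For $\kappa=2$ the usual argument applies, cf.~\cite[Section~1]{GHS}. The underlying graph has no bridge. By Egyed's extension of Robbins' theorem to infinite graphs~\cite{Egyed}, each of its components has a strongly connected orientation. The edges on which these orientations agree with the digraph form a dijoin, and so do the remaining edges.
\end{proof}

We do not know whether the bound in Theorem~\ref{thm:counter} is best possible for $k\geq4$, nor whether the linear lower bound of~\cite{CLR} has an analogue for infinite digraphs. We cannot answer even the following.

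\begin{question}
Is there an integer $k$ such that every infinite digraph whose smallest dicut has size at least $k$ contains three disjoint dijoins?
\end{question}

\end{document}
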